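\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\title[Consecutive values of multiplicative functions]{Equal and Algebraically Related Consecutive Values of Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,f_2:\N\to\C$ be multiplicative and let $h\ge1$. We prove that
$$
|\{n\le x: f_1(n)=f_2(n+h)\ne0\}|\ll_h \frac{x}{\sqrt{1+E(x)}},
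$$
where $E(x)$ is the sum of $1/p$ over the primes $p\le x$ at which $f_1(p)$ is not a root of unity. The bound holds at every scale, is uniform in $f_1,f_2$, and is best possible. We also show that if $(f_1(n),f_2(n+h))$ lies on an algebraic curve for a positive proportion of $n$ then, apart from trivial cases, $f_j(p)^m=p^{r_j}$ outside a sparse set of primes, for some integers $m\ge1,r_1,r_2$.

The main tool is a quantitative bound for unweighted binary correlations, which we obtain from the noncommutative Khintchine inequality and a theorem of Matom\"aki, Radziwi\l\l{} and Tao.
\end{abstract}
\maketitle

\section{Introduction}

The prime factorisations of $n$ and $n+h$ should have almost nothing to do with each other. One test of this principle is to ask how often a multiplicative function can take the same value at both. For the divisor function, Erd\H{o}s, Pomerance and S\'ark\"ozy \cite{EPS} showed that $d(n)=d(n+1)$ has $O(x/\sqrt{\log\log x})$ solutions $n\le x$. This has the shape of Hal\'asz's theorem \cite{Hal}, by which a real additive function $g$ takes any one value on at most $O(x(1+\sum_{p\le x,\,g(p)\ne0}1/p)^{-1/2})$ integers $n\le x$. Ruzsa \cite{Ruz} extended Hal\'asz's theorem to intervals, and Goudout \cite{Gou} studied several shifted functions with prescribed values.

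Throughout, we fix integers $a,c\ge1$ and $b,d\ge0$ with $\Delta:=ad-bc\ne0$, and write
$$
n_1:=an+b,\qquad n_2:=cn+d.
$$
Negative $b,d$ are covered by translating $n$. Implied constants may depend on $a,b,c,d$. A set of primes is \emph{sparse} if its reciprocal sum converges, and a set of integers is \emph{large} if it has positive upper natural density. We study the equation
\begin{equation}\label{eq:main}
f_1(n_1)=Cf_2(n_2)\ne0
\end{equation}
for arbitrary multiplicative functions $f_1,f_2:\N\to\C$ and $C\ne0$.

Using Tao's theorem on logarithmically averaged correlations \cite{Tao}, Mangerel \cite[Thm.~1.1]{Man} proved that the solutions of \eqref{eq:main} have logarithmic density $0$ unless $\{p:|f_1(p)|\ne1\}$ is sparse. There have been two relevant advances since. First, from estimates of Pilatte \cite{Pil} and Tao and Ter\"av\"ainen \cite{TT2}, Mangerel \cite[Prop.~3.2]{ManS} derived a Ruzsa-type bound for the gaps $g(n+h)-g(n)$ of an additive function. It is logarithmically averaged and has an extra term $(\log\log\log x/\log\log x)^{1/2}$. Second, OpenAI \cite{OAI} proved the binary Elliott conjecture for ordinary averages. In view of \cite[Rem.~1.2]{Man}, the natural density form of Mangerel's theorem should therefore be regarded as known. For general multiplicative functions, however, \cite{OAI} gives no rate; the rates there and in \cite{Lic} concern the Liouville and M\"obius functions.

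Our main result gives the optimal rate at every scale, under a weaker hypothesis.

\begin{thm}\label{thm:main}
Let $f_1,f_2:\N\to\C$ be multiplicative, and let $C\ne0$, $x\ge3$ and $0<\delta\le1$. If at least $\delta x$ integers $n\le x$ satisfy \eqref{eq:main}, then there is a positive integer $m\ll\delta^{-121}$ such that
$$
\sum_{p\le x,\ f_1(p)^m\ne1}\frac1p\ll\frac1{\delta^2}.
$$
In particular, if $E(x)$ is the sum of $1/p$ over the $p\le x$ for which $f_1(p)$ is not a root of unity, then
\begin{equation}\label{eq:sharp}
|\{n\le x:f_1(n_1)=Cf_2(n_2)\ne0\}|\ll\frac{x}{\sqrt{1+E(x)}}.
\end{equation}
The implied constants depend only on $a,b,c,d$.
\end{thm}

\begin{cor}\label{cor:density}
The solutions of \eqref{eq:main} have natural density $0$ unless there is an $m\ge1$ such that $f_1(p)^m=f_2(p)^m=1$ outside a sparse set of primes.
\end{cor}

Unlike the theorem in \cite{Man}, this applies to unimodular functions, such as $z^{\omega(n)}$ with $|z|=1$ and $z$ not a root of unity.

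\begin{rem}
We have not determined the best exponent in the bound for $m$. It is at least $2$. Indeed, let $q$ be an odd prime and let $\chi$ be a character modulo $q^2$ of order $q(q-1)$. Every $n\equiv1\pmod q$ satisfies $\chi(n)=\overline{\chi}(4)\chi(n+1)^2$, so $\delta=1/q$ is admissible, while for large $x$ the integer $m$ must be a multiple of $q(q-1)$.
\end{rem}

The same method treats approximate equality. The next result removes both the logarithmic averaging and the extra term from the bound in \cite{ManS}.

\begin{thm}\label{thm:interval}
Let $g_1,g_2:\N\to\R$ be additive, and let $z\in\R$, $x\ge3$ and $0<\delta\le1$. If $|g_1(n_1)+g_2(n_2)-z|\le1$ for at least $\delta x$ integers $n\le x$, then for some $\sigma\in\R$,
$$
\sum_{p\le x}\frac{\min\{1,(g_1(p)-\sigma\log p)^2\}}p\ll\frac1{\delta^2}.
$$
\end{thm}

Equation \eqref{eq:main} places the point $(f_1(n_1),f_2(n_2))$ on a line through the origin. Other curves allow new examples: $f(n)=n$ satisfies $f(n+1)=f(n)+1$. Mangerel \cite{ManG} studied the equations $f(n+h)=f(n)+k$ for integer-valued $f$ and obtained a partial classification. We treat all curves and all complex-valued functions.

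\begin{thm}\label{thm:curve}
Let $f_1,f_2:\N\to\C$ be multiplicative, and let $F\in\C[X,Y]$ be an irreducible polynomial involving both variables. Then
$$
\{n\in\N:F(f_1(n_1),f_2(n_2))=0,\ f_1(n_1)f_2(n_2)\ne0\}
$$
has natural density $0$, unless there are integers $m\ge1$, $r_1$, $r_2$ such that
\begin{equation}\label{eq:power}
f_1(p)^m=p^{r_1},\quad f_2(p)^m=p^{r_2}\quad\text{outside a sparse set of primes},
\end{equation}
with $r_1,r_2$ both zero or both non-zero.
\end{thm}

The following converse shows that \eqref{eq:sharp} is sharp, and that the exceptions in Corollary \ref{cor:density} and Theorem \ref{thm:curve} are the right ones.

\begin{prop}\label{prop:conv}
\textup{(a)} Let $\mathcal S$ be any set of primes and $f_1(n)=f_2(n)=2^{|\{p\in\mathcal S:\,p\mid n\}|}$. For every $x\ge3$ there is a $C$ for which \eqref{eq:main} has $\gg x/\sqrt{1+E(x)}$ solutions $n\le x$.

\textup{(b)} Let $f_1,f_2:\N\to\C^\times$ be multiplicative and satisfy \eqref{eq:power}. If $r_1=r_2=0$, the solutions of \eqref{eq:main} form a large set for some $C$. If $r_1r_2\ne0$, the set in Theorem \ref{thm:curve} is large for some admissible $F$.
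\end{prop}

\subsection{Proof Ideas}
\subsubsection{Proof strategy towards Theorem \ref{thm:main}}
In place of the projections $|f|^{it}$ of \cite{Man}, we compose $f_1,f_2$ with all characters of the discrete group $\C^\times$. Many solutions of \eqref{eq:main} force many of these compositions to be pretentious. The sumset argument of Hal\'asz and Ruzsa then spreads this information over a subgroup of finite index.

To reach \eqref{eq:sharp} we need a correlation estimate with error $O((\log\log x)^{-1/2})$ at every scale. Following Tao \cite{Tao} and Helfgott and Radziwi\l\l{} \cite{HR}, we dilate by primes $p$ and seek to replace $1_{p\mid u}$ by $1/p$. We borrow from \cite{OAI} the idea of a further dilation by a weighted ``padding'' integer $q$, which makes all the products $pq$ nearly equal. We use very heavy weights, so that the graph with steps $pq$ has large degree for each single $p$; auxiliary primes play a related role in \cite{Lic}. The graphs belonging to different $p$ are then almost orthogonal. This lets us replace the usual count of closed walks by a short argument with Khintchine's inequality, in the spirit of \cite{Tro,BBH}.

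\subsubsection{Proof strategy towards Theorem \ref{thm:curve}}
If many of the points stay in a compact part of the curve, a limit distribution gives the curve positive mass. Its Fourier coefficients show that powers of $f_1$ and $f_2$ are pretentious, and L\'evy's continuity criterion finishes the argument. Otherwise the points escape along a branch, where the relation is approximately monomial and Theorem \ref{thm:interval} applies.

\section{Background Results about Multiplicative Functions}

\subsection{Properties of the pretentious distance}
For $1$-bounded $f,g$ put $\D(f,g;x)^2:=\sum_{p\le x}(1-\operatorname{Re}f(p)\overline{g(p)})/p$. We use the triangle inequality freely, including the form $\D(f_1f_2,g_1g_2;x)\le\D(f_1,g_1;x)+\D(f_2,g_2;x)$; see \cite{GS}. We say that $f$ \emph{pretends to be} $g$ if $\D(f,g;\infty)<\infty$. A \emph{twisted character} is a function $\chi(n)n^{it}$ with $\chi$ a Dirichlet character. Set
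$$
M(f;x,Q):=\min\{\D(f,\chi n^{it};x)^2:\ \chi\text{ of modulus at most }Q,\ |t|\le x^2\}.
$$

Let $x$ be large, let $\chi$ have modulus at most $\log x$, and let $|t|\le x^3$. The Vinogradov--Korobov zero-free region \cite[Ch.~9]{Mon} and Siegel's theorem give
\begin{equation}\label{eq:VK}
\sum_{p\le y}\chi(p)p^{it}\log p=1_{\chi\text{ principal}}\frac{y^{1+it}}{1+it}+O\Big(\frac y{\log^2y}\Big),\qquad y\ge\exp((\log x)^{3/4}).
\end{equation}

\begin{lem}\label{lem:repel}
For such $x,\chi,t$, if $\D(\chi n^{it},1;x)^2\le\frac15\log\log x$ then $\chi$ is principal and $|t|\le1$. Moreover, $\D(n^{it},1;x)^2=\log(1+|t|\log x)+O(1)$ for $|t|\le10$.
\end{lem}
\begin{proof}
If $\chi$ is non-principal or $|t|>1$, then by \eqref{eq:VK} the primes above $\exp((\log x)^{3/4})$ contribute $\frac14\log\log x+O(1)$. The second claim is in \cite[Lem.~2.1]{Man}.
\end{proof}
Note also that $\D(f,n^{it};x)^2\le2\D(f,\chi n^{it};x)^2$ when $\chi$ is principal.

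\subsection{Short exponential sums}
Write $e(y):=e^{2\pi iy}$.

\begin{thm}[Matom\"aki--Radziwi\l\l--Tao {\cite[Thm.~1.7]{MRT}}]
Let $X\ge H\ge10$ and let $f$ be $1$-bounded and multiplicative. Let $M$ be the minimum of $\D(f,\chi n^{it};X)^2$ over $|t|\le X$ and $\chi$ of modulus at most $\min(\log^{1/125}X,\log^5H)$. Then
$$
\sup_\beta\int_0^X\Big|\sum_{y\le u\le y+H}f(u)e(u\beta)\Big|dy\ll\Big(e^{-M/20}+\frac{\log\log H}{\log H}+\frac1{\log^{1/700}X}\Big)HX.
$$
\end{thm}
Let $x$ be large, $100\le Q\le(\log\log x)^{100}$, $x\le Y\le x^2/2$ and $e^Q\le P\le Y$. Averaging over subintervals of length $H=\exp(Q^{1/5})$, we deduce
\begin{equation}\label{eq:MRT}
\sup_\beta\frac1{PY}\sum_{0\le t\le Y}\Big|\sum_{t<u\le t+P}f(u)e(u\beta)\Big|\ll e^{-M(f;x,Q)/20}+Q^{-1/6}.
\end{equation}

\subsection{Sparse sets of primes}
\begin{lem}\label{lem:sparse}
Let $f:\N\to\C^\times$ be multiplicative with $f(p)^m=1$ outside a sparse set, and let $j\in\{1,2\}$. Every large set has a large subset on which $f(n_j)$ is constant.
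\end{lem}
\begin{proof}
Discard those $n$ for which $n_j$ is divisible by a prime $p>y$ of the sparse set, or by a prime power $p^k>y$ with $k\ge2$. Their upper density tends to $0$ as $y\to\infty$. On the remaining $n$, $f(n_j)$ takes finitely many values.
\end{proof}

\section{The Projections and the Proof of Theorem \ref{thm:main}}

Write $\rho(f_1,f_2;x):=x^{-1}\sum_{n\le x}f_1(n_1)f_2(n_2)$. We prove the following in Section \ref{sec:corr}.

\begin{prop}\label{prop:corr}
Let $f_1,f_2:\N\to S^1$ be multiplicative, let $x$ be large, and let $100\le Q\le(\log\log x)^{100}$. Then
$$
\rho(f_1,f_2;x)\ll e^{-M(f_1;x,Q)/200}+Q^{-1/60}+(\log\log x)^{-1/2}.
$$
\end{prop}

Theorems \ref{thm:main} and \ref{thm:interval} follow from Mertens' theorem unless
\begin{equation}\label{eq:delta}
C_0(\log\log x)^{-1/2}\le\delta\le1,
\end{equation}
where $C_0$ is a sufficiently large constant. We assume \eqref{eq:delta} in this section, so $x$ is large.

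Let $\Gamma$ be either a compact abelian group with its Haar probability measure, or $[-1,1]$ with Lebesgue measure. Suppose that multiplicative functions $f_{j,\xi}:\N\to S^1$ depend continuously on $\xi\in\Gamma$, and that $f_{j,\xi+\xi'}=f_{j,\xi}f_{j,\xi'}$ whenever $\xi,\xi',\xi+\xi'\in\Gamma$.

\begin{lem}\label{lem:family}
Assume that $\int_\Gamma|\rho(f_{1,\xi},f_{2,\xi};x)|\,d\xi\ge\delta/2$. Then there are a set $K\subseteq\Gamma$, a bounded real function $\xi\mapsto t_\xi$ on $K$, and $\Theta\in[0,1]$ with $\log(1+\Theta\log x)\ll\delta^{-2}$, such that
$$
\D(f_{1,\xi},n^{it_\xi};x)\ll\delta^{-1},\qquad|t_{\xi+\xi'}-t_\xi-t_{\xi'}|\le\Theta\qquad(\xi,\xi',\xi+\xi'\in K).
$$
In the group case $K$ is an open subgroup of index $O(\delta^{-121})$. In the interval case $K=[-1,1]$.
\end{lem}
\begin{proof}
Put $Q:=(C_1/\delta)^{60}$ with $C_1$ large, and $M(\xi):=M(f_{1,\xi};x,Q)$. Proposition \ref{prop:corr} gives
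$$
\delta\ll\int_\Gamma e^{-M(\xi)/200}d\xi=\frac1{200}\int_0^\infty e^{-s/200}\operatorname{meas}\{M\le s\}\,ds.
$$
Hence for some $s\ge1$ the set $A:=\{M\le s\}$ has measure $\alpha\gg s\delta$. It is a compact symmetric neighbourhood of $0$.

In the group case let $K'$ be the subgroup generated by $A$. Take a shortest representation of an element of $K'$ as a sum of elements of $A$. The translates of $A$ by every third partial sum are disjoint, so there are at most $3/\alpha$ terms. In the interval case let $K':=[-1,1]$; by \cite[Lem.~5.3]{Ruz}, each of its elements is a sum of at most $12/\alpha$ elements of $A$. Put $k:=12/\alpha$. By the triangle inequality, for each $\xi\in K'$ there is a twisted character $\psi_\xi=\chi_\xi n^{it_\xi}$ with
$$
\D(f_{1,\xi},\psi_\xi;x)\le r:=k\sqrt s\ll\delta^{-1}.
$$
Here $|t_\xi|\le kx^2$, and $\chi_\xi$ is a product of at most $k$ characters of modulus at most $Q$. For $\xi\in A$ we use just one character.

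If $\xi,\xi',\xi+\xi'\in K'$, then $\D(\psi_{\xi+\xi'}\overline{\psi_\xi\psi_{\xi'}},1;x)\le3r$. By \eqref{eq:delta} we have $Q^{3k}\le\log x$ and $9r^2\le\frac15\log\log x$. Lemma \ref{lem:repel} therefore gives the required bound on $t_{\xi+\xi'}-t_\xi-t_{\xi'}$. It also shows that the primitive characters $\chi_\xi^*$ inducing $\chi_\xi$ satisfy $\chi^*_{\xi+\xi'}=\chi_\xi^*\chi_{\xi'}^*$ in the group of primitive characters. For $\xi$ near $0$ we have $\D(\psi_\xi,1;x)\le r+1$, so $\chi_\xi^*$ is trivial there.

Let $K:=\{\xi\in K':\chi_\xi^*=1\}$. In the interval case this is all of $[-1,1]$. In the group case it is an open subgroup, and $A$ meets at most $Q^2$ of its cosets. Its index is thus at most $Q^2/\alpha\ll\delta^{-121}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G:=\C^\times\times\Z$ with the discrete topology, and let $\Gamma$ be its dual. Define multiplicative maps $g_j:\N\to G$ by $g_j(p^k):=(f_j(p^k),0)$ if $f_j(p^k)\ne0$, and $g_j(p^k):=(1,1)$ otherwise. Put $f_{1,\xi}:=\xi\circ g_1$ and $f_{2,\xi}:=\overline{\xi\circ g_2}$. Every solution of \eqref{eq:main} has $g_1(n_1)g_2(n_2)^{-1}=(C,0)$. By orthogonality, $\int_\Gamma|\rho(f_{1,\xi},f_{2,\xi};x)|\,d\xi\ge\delta$, so Lemma \ref{lem:family} applies.

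Taking $\xi'=\xi$ gives $2\sup_K|t_\xi|\le\sup_K|t_\xi|+\Theta$, so $|t_\xi|\le\Theta$ on $K$. By Lemma \ref{lem:repel}, $\D(f_{1,\xi},1;x)^2\ll\delta^{-2}$ for all $\xi\in K$. Let $m$ be the index of $K$, which is also the order of its annihilator in $G$. If $f_1(p)^m\ne1$, then $g_1(p)$ lies outside this annihilator, so $f_{1,\xi}(p)$ has mean zero on $K$. Averaging the bound for $\D(f_{1,\xi},1;x)^2$ over $K$ proves the first claim. Taking $\delta$ to be the proportion of solutions gives \eqref{eq:sharp}.
\end{proof}

Corollary \ref{cor:density} follows, because the bound on $m$ is independent of $x$ and the roles of $f_1,f_2$ can be exchanged.

\begin{proof}[Proof of Theorem \ref{thm:interval}]
The integral $\int_{-1}^1(1-|\xi|)e^{i\xi y}d\xi$ is non-negative, and it is at least $1/2$ for $|y|\le1$. So Lemma \ref{lem:family} applies with $f_{j,\xi}:=e^{i\xi g_j}$. By \cite[Lem.~5.11]{Ruz}, a bounded function on $[-1,1]$ that is additive up to $\Theta$ lies within $3\Theta$ of a linear function $\sigma\xi$. Hence $\D(e^{i\xi g_1},n^{i\sigma\xi};x)^2\ll\delta^{-2}$ for $|\xi|\le1$. Integrate over $\xi$ and use $1-(\sin y)/y\gg\min\{1,y^2\}$.
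\end{proof}

\section{The Correlation Estimate}\label{sec:corr}

In this section $L$ is a sufficiently large parameter. Put
$$
P_0:=\exp(L^{1/12}),\qquad P_1:=\exp(L^{1/10}),\qquad\eta:=1/\log L,\qquad\kappa:=e^{20}.
$$
The letters $p,p'$ denote elements of the set $\cP$ of primes in $(P_0,P_1]$, and $\cL:=\sum_p1/p\asymp\log L$. Let $W$ be the product of the primes in $(P_1,e^L]$. The letter $q$ denotes a divisor of $W$, and $\ell$ denotes a prime. For a periodic function on $\Z$, $\E$ is the mean over a period.

\subsection{A random matrix inequality}
For a random matrix $Z$ write $\|Z\|_{(k)}:=(\E\|Z\|^k)^{1/k}$, where $\|\cdot\|$ is the operator norm. Let $\epsilon_p$ be independent random signs. For $k\ge2$ and fixed matrices $B_p$ of dimension at most $e^{Bk}$, the noncommutative Khintchine inequality \cite{LP,Buc} gives
\begin{equation}\label{eq:NCK}
\Big\|\sum_p\epsilon_pB_p\Big\|_{(k)}\ll_B\sqrt k\,\max\Big\{\Big\|\sum_pB_pB_p^*\Big\|,\Big\|\sum_pB_p^*B_p\Big\|\Big\}^{1/2}.
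\end{equation}
The next lemma removes the factor $\sqrt k$ in our situation.

\begin{lem}\label{lem:matrix}
Let $k\ge\max\{4,\cL\}$. In dimension at most $e^{Bk}$, let $\Pi_p$ be independent random diagonal projections with $\E\Pi_p=p^{-1}I$. Let $G_p$ be fixed Hermitian matrices such that, surely,
$$
\|G_p\|\le1,\qquad G_p\Pi_p=\Pi_pG_p,\qquad\|G_p\Pi_{p'}\|\le k^{-3}\quad(p'\ne p).
$$
Then $\|\sum_p(\Pi_p-1/p)G_p\|_{(k)}\ll_B\sqrt{\cL}$.
\end{lem}
\begin{proof}
Put $X_p:=\Pi_pG_p$ and $Z_S:=\sum_{p\in S}\epsilon_pX_p$. At first we fix the $\Pi_p$ and average only over the signs. Let
$$
\Omega:=1+\Big\|\sum_p\Pi_p\Big\|,\qquad\sigma^2:=\Big\|\sum_pX_p^2\Big\|,\qquad\Lambda:=\|Z_{\cP}\|_{(k)}.
$$
Cauchy--Schwarz in each coordinate gives $\|\sum_p\Pi_pv_p\|^2\le\Omega\sum_p\|v_p\|^2$, and also $\sum_p\|\Pi_pv\|^2\le\Omega\|v\|^2$. Taking $v_p=\epsilon_pG_p\Pi_pv$, and then $v_p=\epsilon_p\Pi_{p'}G_p\Pi_pv$, we get
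$$
\|Z_S\|\le\Omega,\qquad\|\Pi_{p'}Z_S\|\le k^{-3}\Omega\quad(p'\notin S).
$$

Let $S,U,V$ be disjoint, and put $B_p:=Z_SX_pZ_V$ for $p\in U$. Then $B_pB_p^*\preceq k^{-6}\Omega^2Z_S\Pi_pZ_S$, so $\|\sum B_pB_p^*\|\le k^{-6}\Omega^5$. The same bound holds for $\sum B_p^*B_p$. Applying \eqref{eq:NCK} to the signs in $U$ gives $\|Z_SZ_UZ_V\|_{(k)}\le\beta$ for some $\beta\ll(\Omega/k)^{5/2}$.

For any $T\subseteq\cP$, the matrix $Z_T^2-\sum_{p\in T}X_p^2$ is four times the average of $Z_UZ_{T\setminus U}$ over all $U\subseteq T$. Hence
$$
\Lambda^2\le\sigma^2+4\max_S\|Z_SZ_{\cP\setminus S}\|_{(k/2)}.
$$
For $T=\cP\setminus S$, the same identity and H\"older's inequality give
$$
\|Z_SZ_T\|_{(k/2)}^2=\|Z_SZ_T^2Z_S\|_{(k/4)}\le\sigma^2\Lambda^2+4\beta\Lambda.
$$
Thus $\Lambda^2\le\sigma^2+4\sigma\Lambda+8\sqrt{\beta\Lambda}$, and so $\Lambda\ll\sigma+(\Omega/k)^{5/6}$.

Now let the $\Pi_p$ vary. Summing over diagonal entries gives $\E e^{\Omega}\le e^{1+Bk+2\cL}$, so $(\E\Omega^k)^{1/k}\ll k$. By the symmetrisation inequality,
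\begin{equation}\label{eq:sym}
\Big\|\sum_p(\Pi_p-1/p)G_p\Big\|_{(k)}\ll1+\sqrt s,\qquad s:=\Big\|\sum_p\Pi_pG_p^2\Big\|_{(k)}.
\end{equation}
The matrices $G_p^2$ also satisfy the hypotheses, and $0\preceq\Pi_pG_p^4\preceq\Pi_pG_p^2$. So \eqref{eq:sym} applied to them gives $s\le\cL+O(1+\sqrt s)$. Hence $s\ll\cL$.
\end{proof}

\subsection{Comparison with independent residues}
The following is a crude form of the Kubilius model.

\begin{lem}\label{lem:model}
Let $s_1,\dots,s_r\in\Z$ with $r\le L^2$. Let $\Psi(t)$ be a $1$-bounded function that depends only on which primes $\ell\le e^L$ divide each $t+s_i$. Its mean over any interval of length at least $\exp(L^5)$ is $\E\Psi+O(e^{-L^3})$.
\end{lem}
\begin{proof}
Let $H(t)$ be the set of those residue classes $-s_i\bmod\ell$, with $\ell\le e^L$, that contain $t$. By M\"obius inversion, $\Psi(t)=\sum_{S\subseteq H(t)}c_S$ with $|c_S|\le2^{|S|}$. Let $J:=\lceil L^3\rceil$ and omit the terms with $|S|\ge J$. The error is zero if $|H(t)|<J$, and otherwise it is at most
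$$
1+\sum_{j<J}2^j\binom{|H(t)|}j\le3^J\binom{|H(t)|}J.
$$
Each event $S\subseteq H(t)$ is empty or a residue class, so its frequency in the interval is its density plus $O(e^{-L^5})$. There are $e^{O(L^4)}$ sets $S$ with $|S|\le J$. Finally, $3^J\E\binom{|H|}J\le(3r\sum_{\ell\le e^L}1/\ell)^J/J!\le e^{-J}$.
\end{proof}

\subsection{The padding weights}
Given $D\ge1$ and weights $\lambda_q>0$, write $q\sim D/p$ for $D<pq\le e^\eta D$, and put
$$
\phi_p(u):=\sum_{q\mid u,\ q\sim D/p}\lambda_q,\qquad\phi(u):=\sum_{q\mid u,\ D<q\le e^\eta D}\lambda_q.
$$
Call a triple $(u,p,q)$ \emph{good} if $\phi_p(u)\le2\phi(u)$, if $\lambda_q\le L^{-7}\phi(u)$, and if no three distinct divisors of $(u,W)$ below $2D$ are congruent modulo a prime of $\cP$. Otherwise call it \emph{bad}. This depends on $u$ only through $(u,W)$.

\begin{lem}\label{lem:pad}
One can choose $D\le e^{5\kappa L}$ and the $\lambda_q$ so that $\E\phi=1$, $\lambda_q\le e^{O(L)}$ for $q\le2D$, and
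$$
\sum_p\frac{|\E\phi_p-1|}p\ll1,\qquad\sum_p\frac1p\,\E\sum_{\substack{q\mid u,\ q\sim D/p\\(u,p,q)\text{ bad}}}\lambda_q\ll1.
$$
\end{lem}
\begin{proof}
Let $\omega(u)$ count the prime factors of $(u,W)$. Put $Z:=\prod_{\ell\mid W}(1+\kappa/\ell)$, $J:=[0,5\kappa L]$, and
$$
w(u):=\frac{(\kappa+1)^{\omega(u)}}Z,\qquad\Phi(u,y):=\frac1{\eta Z}\sum_{q\mid u,\ y<\log q\le y+\eta}\kappa^{\omega(q)}.
$$
Then $\int_\R\Phi(u,y)\,dy=w(u)$ and $\E w=1$. Under the probability measure $\nu(q):=\kappa^{\omega(q)}/(Zq)$, the mean of $\log q$ is at most $\kappa L$, and $\nu(1)=o(1)$. Markov's inequality gives
\begin{equation}\label{eq:mass}
\int_J\E\Phi(u,y)\,dy\ge1/2.
\end{equation}

We next show that $\Phi$ varies slowly in $y$. By independence,
$$
R(t):=\E\frac1{w(u)}\Big|\frac1Z\sum_{q\mid u}\kappa^{\omega(q)}q^{it}\Big|^2=\prod_{\ell\mid W}\Big(1-\frac{2\kappa(1-\cos(t\log\ell))}{(\kappa+1)(\ell+\kappa)}\Big)\le1.
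$$
For $0<|t|\le L^2$, the prime number theorem gives
$$
\sum_{\ell\mid W}\frac{1-\cos(t\log\ell)}\ell=\int_{L^{1/10}}^L\frac{1-\cos tv}v\,dv+O(1)\ge\log\min\{|t|L,L^{9/10}\}-O(1).
$$
So $R(t)\ll\min\{|t|L,L^{9/10}\}^{-3/2}$ in that range. Put $d_p(u,y):=|\Phi(u,y-\log p)-\Phi(u,y)|$. By Plancherel's theorem,
$$
\E\int_\R\frac{d_p(u,y)^2}{w(u)}\,dy\ll\int_\R\min\{1,t^2L^{1/5}\}\min\{1,(\eta t)^{-2}\}R(t)\,dt\ll L^{-13/10},
$$
as one sees by splitting at $|t|=L^{-1/10}$ and $|t|=L^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:smooth}
\int_J\E\,d_p(u,y)\,dy\ll L^{-1/10}.
\end{equation}

For $y\in J$, give each pair $(u,q)$ with $q\mid u$ and $y<\log pq\le y+\eta$ the weight $\kappa^{\omega(q)}/(\eta Z)$. Let $b_p(y)$ be the mean over $u$ of the total weight of the pairs that violate one of the following conditions:
\begin{enumerate}
\item[(i)] $\Phi(u,y-\log p)\le2\Phi(u,y)$;
\item[(ii)] $\Phi(u,y)\ge L^{-2}w(u)$;
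\item[(iii)] $\omega(u)-\omega(q)\ge\frac12\log L$;
\item[(iv)] no three distinct divisors of $(u,W)$ below $e^{6\kappa L}$ are congruent modulo a prime of $\cP$.
\end{enumerate}
We claim that $\int_Jb_p(y)\,dy\ll1/\log L$.

Failure of (i) contributes at most twice the integral in \eqref{eq:smooth}. When (i) holds, failure of (ii) contributes at most $2L^{-2}|J|$. Given $q\le e^{6\kappa L}$ and $q\mid u$, the quantity in (iii) is a sum of independent indicator variables with mean $\frac9{10}\log L+o(1)$. By Chebyshev's inequality, failure of (iii) contributes $\ll\sum_q\nu(q)/\log L=1/\log L$.

For (iv), write three distinct divisors as $ga_1b_2b_3$, $ga_2b_1b_3$, $ga_3b_1b_2$, with seven pairwise coprime factors whose product is the least common multiple. The fractions $a_i/b_i$ are distinct, and they are congruent modulo $p'$ if the divisors are. At least two of them have a numerator or denominator that exceeds $1$, and hence exceeds $P_1$. The other five factors determine these two modulo $p'$. Each of the two therefore has reciprocal sum $O(L/p')$, and each of the five has reciprocal sum $O(L)$. So (iv) fails with density $\ll\sum_{p'}L^7/p'^2\ll L^7/P_0$. Since $\E w^2\le L^{O(1)}$, Cauchy--Schwarz bounds its contribution by $L^{O(1)}P_0^{-1/2}$. This proves the claim.

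By the claim, \eqref{eq:mass} and \eqref{eq:smooth}, there is a $y\in J$ with
$$
L^{-2}+\sum_p\frac{b_p(y)+\E\,d_p(u,y)}p\ll\E\Phi(u,y).
$$
Take $D:=e^y$ and $\lambda_q:=\kappa^{\omega(q)}/(\eta Z\,\E\Phi(u,y))$. Conditions (ii) and (iii) imply $\lambda_q/\phi(u)\le L^2\eta^{-1}\kappa^{-(\log L)/2}\le L^{-7}$. So every triple satisfying (i)--(iv) is good, and all the assertions follow.
\end{proof}

\subsection{Removing the divisibility condition}
Fix $D$ and $\lambda_q$ as in Lemma \ref{lem:pad}.

\begin{prop}\label{prop:decouple}
Let $Y\ge\exp(L^5)$. Let $F,G:\Z\to\C$ and $\gamma_{p,q}$ be $1$-bounded, with $F$ supported on $[1,Y]$. Then
$$
\sum_p\sum_{q\sim D/p}\gamma_{p,q}\lambda_q\sum_{u:\,q\mid u}\Big(1_{p\mid u}-\frac1p\Big)F(u)G(u+\Delta pq)\ll Y\sqrt{\cL}.
$$
\end{prop}
\begin{proof}
Divisibility by $p$ and by $q$ is the same for $u$ and $u+\Delta pq$. By Lemmas \ref{lem:model} and \ref{lem:pad}, the terms in which $(u,p,q)$ or $(u+\Delta pq,p,q)$ is bad contribute $O(Y)$. Let $\Sigma$ be the sum of the other terms.

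Put $N:=\lceil e^{6\kappa L}\rceil$ and $k:=2\lceil L\rceil$. For $t\in\Z$ define an $N\times N$ matrix $T_p$ by
$$
T_p(i,j):=\frac{\gamma_{p,q}\lambda_q}{4(1-|i-j|/N)\sqrt{\phi(t+i)\phi(t+j)}}
$$
if $j-i=\Delta pq$, $q\sim D/p$, $q\mid t+i$, and both $(t+i,p,q)$ and $(t+j,p,q)$ are good. All other entries are $0$. Non-zero entries have $|i-j|\le N/2$, so goodness gives
$$
\sum_j|T_p(i,j)|\sqrt{\phi(t+j)}\le\sqrt{\phi(t+i)}.
$$
If $j$ is confined to one class modulo $p'\ne p$, then so is $q$. At most two terms then remain, and the right side improves by a factor $L^{-7}$. Both statements also hold for columns.

Let $G_p:=\left(\begin{smallmatrix}0&T_p\\T_p^*&0\end{smallmatrix}\right)$, and let $\Pi_p$ project onto the indices $i$ with $p\mid t+i$ in both blocks. Then $G_p$ commutes with $\Pi_p$. Schur's test gives $\|G_p\|\le1$ and $\|G_p\Pi_{p'}\|\le L^{-7/2}\le k^{-3}$ for $p'\ne p$. Put $A_t:=\sum_p(\Pi_p-1/p)G_p$.

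When $t$ is uniform over a period, conditioning on $t\bmod W$ fixes the $G_p$ and leaves the $\Pi_p$ independent. Lemma \ref{lem:matrix} gives $\E\operatorname{tr}A_t^k\le2N\cdot O(\sqrt{\cL})^k$. This trace is a sum of $(2N)^k$ products of entries. Each product is at most $|\cP|^k$ in modulus, and depends only on the prime factors up to $e^L$ of $k$ shifts of $t$. By Lemma \ref{lem:model}, replacing $\E$ by the mean over $-N<t<Y$ costs only $e^{O(L^2)-L^3}$. Therefore
$$
\Big(\frac1Y\sum_{-N<t<Y}\|A_t\|^k\Big)^{1/k}\ll\sqrt{\cL}.
$$

Let $\bar\phi(t):=N^{-1}\sum_{i=1}^N\phi(t+i)$. Each pair $u,u+\Delta pq$ lies in exactly $N-|\Delta|pq$ of the intervals $(t,t+N]$. Testing $A_t$ against the restrictions of $F\sqrt\phi$ and $G\sqrt\phi$ to these intervals gives
$$
|\Sigma|\le4\sum_{-N<t<Y}\|A_t\|\bar\phi(t)\le4\Big(\sum_t\|A_t\|^k\bar\phi(t)\Big)^{1/k}\Big(\sum_t\bar\phi(t)\Big)^{1-1/k}.
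$$
Since $\bar\phi\le e^{O(k)}$ and $\sum_t\bar\phi(t)\ll Y$, this is $O(Y\sqrt{\cL})$.
\end{proof}

For the rest of the section, $f_1,f_2:\N\to S^1$ are multiplicative, $f:=f_1f_2$, and $x\ge\exp(L^5)$. Put
$$
\Psi_r(n):=f_1(an+br)f_2(cn+dr),\qquad\rho_r:=\frac1{rx}\sum_{n\le rx}\Psi_r(n),
$$
so that $\rho_1=\rho(f_1,f_2;x)$.

\begin{cor}\label{cor:decouple}
We have $\displaystyle\rho_1=\frac1{\cL}\sum_p\frac{\overline{f(p)}\rho_p}p+O(\cL^{-1/2})$.
\end{cor}
\begin{proof}
Let $q\sim D/p$. The identities $\Psi_{pq}(pqn)=f(pq)\Psi_1(n)$ and $\Psi_{pq}(qn)=f(q)\Psi_p(n)$ can fail only when a prime factor of $pq$ (respectively $q$) divides one of the two arguments. This happens for a proportion $O(L/P_0)$ of $n$. Hence
$$
\overline{f(pq)}\sum_{n\le Dx,\ q\mid n}\Big(1_{p\mid n}-\frac1p\Big)\Psi_{pq}(n)=\frac{Dx}{pq}\big(\rho_1-\overline{f(p)}\rho_p+O(\eta)\big).
$$
Multiply by $\lambda_q$ and sum over $p$ and $q$. By Lemma \ref{lem:pad}, the right side becomes $Dx(\cL\rho_1-\sum_p\overline{f(p)}\rho_p/p+O(1))$.

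On the left, fix the class $j$ of $pq$ modulo $ac$ and substitute $u=c(an+bpq)$, so that $u+\Delta pq=a(cn+dpq)$. Up to an endpoint error $e^{O(L)}$, we obtain the sum in Proposition \ref{prop:decouple} with $Y=acDx$. Here $F(u)=f_1(u/c)$ for $u\in[1,Y]$ with $u\equiv bcj\pmod{ac}$, and $G(v)=f_2(v/a)$ for positive multiples $v$ of $a$; both vanish elsewhere. The left side is therefore $O(Dx\sqrt{\cL})$.
\end{proof}

\subsection{An application of the circle method}
This step follows \cite{Tao}. Given $1$-bounded coefficients $c_p$, a number $P\in[P_0,P_1]$ and an interval $I\subseteq(P,2P]$, put
$$
A(\alpha):=\frac{\log P}P\Big|\sum_{p\in I}c_pe(p\alpha)\Big|,\qquad B(\beta):=\frac1{P^2x}\sum_{0\le t\le aPx}\Big|\sum_{t<u\le t+P}f_1(u)e(u\beta)\Big|.
$$
Both are $O(1)$.

\begin{lem}\label{lem:circle}
Let $1/L\le\e\le1$. Suppose that $A(\alpha)B(\beta)\ll\e$ for all such $P,I$ and all $\alpha,\beta$ with $ac\alpha\equiv a\Delta\beta\pmod1$. Then $\sum_pc_p\rho_p/p\ll\e^{1/10}\cL$.
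\end{lem}
\begin{proof}
Put $\theta:=\e^{1/10}$ and partition $\cP$ by consecutive intervals $I=(P,(1+\theta)P]$. For each of them,
$$
\sum_{p\in I}\frac{c_p\rho_p}p=\frac T{P^2x}+O\Big(\theta\sum_{p\in I}\frac1p\Big),\qquad T:=\sum_{p\in I}c_p\sum_{n\le Px}\Psi_p(n).
$$
The sum of $1/\log P$ over the intervals is $O(\cL/\theta)$, so it suffices to show that $T\ll\theta^2P^2x/\log P$.

With $u=an+bp$ and $G$ as in the previous proof, $\Psi_p(n)=f_1(u)G(cu+\Delta p)$. Detect $u\equiv bp\pmod a$ by additive characters, and average over the intervals $t<u\le t+P$. This gives
$$
T\ll P^2+\frac1{\log P}\sum_{j\bmod a}\ \sum_{0\le t\le aPx}\int_0^1A\Big(\Delta\xi-\frac{jb}a\Big)\Big|\sum_{t<u\le t+P}f_1(u)e\Big(u\Big(c\xi+\frac ja\Big)\Big)\Big|\,|G_t(\xi)|\,d\xi,
$$
where $G_t(\xi)$ is the sum of $G(v)e(-v\xi)$ over $|v-ct|\le(c+2|\Delta|)P$.

By Cauchy--Schwarz and Parseval, the $\xi$ with $A\le\theta^2$ contribute $O(\theta^2P^2x/\log P)$. The sieve bound $O(P^3/\log^4P)$ for the number of solutions of $p_1+p_2=p_3+p_4$ gives $\int_0^1A^4\ll1/P$. So the remaining $\xi$ have measure $O(\theta^{-8}/P)$. Using the hypothesis and $G_t\ll P$, they contribute $O(\theta^{-8}\e P^2x/\log P)$, which is the same bound.
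\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Take $L:=(\log x)^{1/5}$ and $c_p:=\overline{f(p)}$. By \eqref{eq:MRT}, Lemma \ref{lem:circle} applies with $\e=\max\{e^{-M(f_1;x,Q)/20},Q^{-1/6}\}$. Now use Corollary \ref{cor:decouple}.
\end{proof}

\section{Proof of Theorem \ref{thm:curve}}

In this section the functions are fixed and $x$ tends to infinity.

\subsection{Preliminary lemmas}
The first lemma is a counterpart, at all scales, of a result of Tao and Ter\"av\"ainen \cite{TT1}. The minor arc argument in its proof is that of Daboussi and K\'atai \cite{Kat}, as used in \cite{MRT}.

\begin{lem}\label{lem:product}
Let $f_1,f_2:\N\to S^1$ be multiplicative. If $\rho(f_1,f_2;x)\not\to0$, then $f_1f_2$ pretends to be a twisted character.
\end{lem}
\begin{proof}
Let $|\rho(f_1,f_2;x)|\ge\delta$ on an unbounded set $\mathcal X$ of scales. Apply Proposition \ref{prop:corr} to each factor, with $Q$ fixed and large. After shrinking $\mathcal X$, we obtain a fixed $\chi$ and numbers $|T(x)|\le2x^2$ with $\D(f_1f_2,\chi n^{iT(x)};x)\ll_\delta1$ on $\mathcal X$. If $T(x)$ has a finite limit point we are done, so assume that $|T(x)|\to\infty$.

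Take $y\in\mathcal X$ large, define $L$ by $P_1=y$, and take $x\in\mathcal X$ with $x\ge\exp(L^5)$. Put $c_p:=\overline\chi(p)p^{-iT(y)}$. By Corollary \ref{cor:decouple} and Cauchy--Schwarz, $\rho_1=\cL^{-1}\sum_pc_p\rho_p/p+o(1)$ as $y\to\infty$. We check the hypothesis of Lemma \ref{lem:circle}. Fix a large $z$ and put $\lambda:=\sum_{\ell\le z}1/\ell$, the sum being over primes. Here $\|\cdot\|$ denotes distance to the nearest integer.

Suppose that $\|r\beta\|<z^2/P$ for some $1\le r\le z$. Then $\|acr\alpha\|\ll z^2/P$. Expanding in characters modulo $acr$ and using \eqref{eq:VK} with partial summation, we get $A(\alpha)\ll_{z,\chi}1/|T(y)|+1/\log P=o(1)$. This is legitimate because $\log P\ge(\log y)^{5/6}$.

Otherwise, write $PxB(\beta)=\sum_uf_1(u)\Theta(u)e(u\beta)$ by removing the absolute values. Here $\Theta$ is $1$-bounded, $(2/P)$-Lipschitz and supported on $[1,N]$ with $N\asymp Px$. The Tur\'an--Kubilius inequality gives
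$$
\lambda NB(\beta)\ll\sum_{n\le N}\Big|\sum_{\ell\le z}f_1(\ell)\Theta(\ell n)e(\ell n\beta)\Big|+N\sqrt\lambda.
$$
Apply Cauchy--Schwarz and expand the square. The diagonal is at most $\lambda N$. By partial summation, each pair $\ell\ne\ell'$ contributes $\ll N/(P\|(\ell-\ell')\beta\|)\le N/z^2$. So $B(\beta)\ll\lambda^{-1/2}$.

Lemma \ref{lem:circle} now gives $\delta\ll\lambda^{-1/20}+o(1)$, which is false for large $z$.
\end{proof}

Call a complex additive function $h$ \emph{tame} if $\sum_p\min\{1,|h(p)|^2\}/p<\infty$.

\begin{lem}\label{lem:additive}
Let $g_1,g_2$ be real additive functions. If $g_1(n_1)+g_2(n_2)$ is bounded on a large set, then $g_1-\sigma\log$ is tame for some $\sigma\in\R$. If it converges along a large set, then $g_1(p)=\sigma\log p$ outside a sparse set, for some $\sigma\in\R$.
\end{lem}
\begin{proof}
Apply Theorem \ref{thm:interval} to $R_ig_1,R_ig_2$ at suitable scales $x_i\to\infty$, with $R_i=1$ in the first case and $R_i=i$ in the second. We obtain $\sigma_i$ with $\sum_{p\le x_i}\min\{1,R_i^2(g_1(p)-\sigma_i\log p)^2\}/p=O(1)$. The $\sigma_i$ are bounded, since some prime of bounded size must have $|g_1(p)-\sigma_i\log p|<1$. Pass to a limit point and use Fatou's lemma.
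\end{proof}

We need two classical facts; see \cite{Ell}. The first is the Erd\H{o}s--Wintner argument. Let $h_1,h_2$ be tame and put $A_j(x):=\sum_{p\le x,\,|h_j(p)|\le1}h_j(p)/p$. For $n$ uniform in $[1,x]$,
\begin{equation}\label{eq:EW}
\big(n/x,\ h_1(n_1)-A_1(x),\ h_2(n_2)-A_2(x)\big)\longrightarrow(U,H_1,H_2)\quad\text{in law}.
\end{equation}
Here $U$ is uniform on $(0,1)$, $\mathbf n$ is an independent Haar-random element of $\prod_p\Z_p$, and $H_j$ is the almost sure limit of $\sum_{p\le y}h_j(p^{v_p(\mathbf n_j)})-A_j(y)$. Indeed, the primes $p\le y$ are handled by the Chinese remainder theorem, and the rest by the Tur\'an--Kubilius inequality. The second fact is L\'evy's theorem: a convergent sum of independent discrete real random variables has an atom only if the product of their largest point masses is positive.

A \emph{coset} is an irreducible curve $X^kY^l=C$ in $(\C^\times)^2$. Say that $f$ has \emph{finite order} if, for some $m\ge1$, $f(p)^m=1$ outside a sparse set. For non-vanishing $f_j$ write $g_j:=\log|f_j|$ and $\theta_j:=f_j/|f_j|$.

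\begin{lem}\label{lem:compact}
Let $f_1,f_2:\N\to\C^\times$ be multiplicative. Let $V\subset(\C^\times)^2$ be a point, or an irreducible curve that is not a coset. Suppose that, along a large set, the distance from $(f_1(n_1),f_2(n_2))$ to some fixed compact subset of $V$ tends to $0$. Then $f_1$ and $f_2$ have finite order.
\end{lem}
\begin{proof}
For $(s_1,s_2)\in\C^2\setminus\{0\}$ and $c_1,c_2\ne0$,
\begin{equation}\label{eq:discrete}
\{\tau\in\R:(c_1e^{s_1\tau},c_2e^{s_2\tau})\in V\}\ \text{is discrete}.
\end{equation}
Otherwise this set is all of $\R$, and taking Zariski closures shows that $V$ contains a coset. The image $V_m$ of $V$ under $(X,Y)\mapsto(X^m,Y^m)$ also has property \eqref{eq:discrete}, and it meets each line $Y=\mathrm{const}$ in a finite set.

Work along scales at which the large set has density bounded below. By Lemma \ref{lem:additive}, $g_j-\sigma_j\log$ is tame for some $\sigma_j$. By \eqref{eq:EW}, $g_j(n_j)$ converges in law after centring. The centring constants are bounded, since $g_j(n_j)$ is bounded on the large set. So along a subsequence, $(f_1(n_1),f_2(n_2))$ has a limit law $\mu$ on $(\C^\times)^2$, and $\mu(V)>0$.

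Let $\Lambda\subseteq\Z^2$ be the group of $(k_1,k_2)$ for which $\theta_1^{k_1}\theta_2^{k_2}$ pretends to be a twisted character. The Fourier transform of $\mu$ at $(t_1,k_1,t_2,k_2)$ is the limit of $\rho(e^{it_1g_1}\theta_1^{k_1},e^{it_2g_2}\theta_2^{k_2};x)$. As $e^{itg_j}$ pretends to be $n^{it\sigma_j}$, Lemma \ref{lem:product} shows that it vanishes unless $(k_1,k_2)\in\Lambda$. If $\Lambda$ had rank at most $1$, then $\mu$ would be invariant under a circle subgroup, and \eqref{eq:discrete} with Fubini's theorem would give $\mu(V)=0$. So $\Lambda$ has finite index. Raising to a power that removes the Dirichlet characters, we obtain $m\ge1$, $s_j\in\C$ and tame $h_j$ with
$$
f_j(n)^m=n^{s_j}e^{h_j(n)}\qquad(j=1,2).
$$

By \eqref{eq:EW}, along a further subsequence the $m$th powers converge in law to $(c_1U^{s_1}e^{H_1},c_2U^{s_2}e^{H_2})$ for some $c_1,c_2\ne0$. This point lies on $V_m$ with positive probability. Since $U$ is independent of $(H_1,H_2)$, \eqref{eq:discrete} forces $s_1=s_2=0$.

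Now condition on all the valuations $v_p(\mathbf n_2)$. This fixes $H_2$, so with positive probability the conditional law of $H_1$ has an atom. The $v_p(\mathbf n_1)$ remain independent. If $p\nmid2ac\Delta$ and $p\nmid\mathbf n_2$, then $v_p(\mathbf n_1)$ takes each of the values $0$ and $1$ with probability at least $1/p$. Almost surely, the primes dividing $\mathbf n_2$ form a sparse set. L\'evy's theorem, applied to real and imaginary parts, shows that $h_1(p)=0$ outside a sparse set. The same holds for $h_2$ by symmetry.
\end{proof}

Taking one of the functions to be $1$, we see in particular that
\begin{equation}\label{eq:point}
\text{if $f(n_j)$ converges in $\C^\times$ along a large set, then $f$ has finite order.}
\end{equation}

\subsection{Completion of the proof}
Let $S$ be the set in Theorem \ref{thm:curve} and suppose that it is large. The primes with $f_j(p)=0$ form a sparse set, since otherwise almost every $n_j$ is exactly divisible by one of them. Replacing zero values at prime powers by $1$, we may assume that $f_1,f_2$ never vanish. Let $V$ be the curve $F=0$ in $(\C^\times)^2$.

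If $V$ is a coset $X^kY^l=C$, then $kl\ne0$, and Corollary \ref{cor:density} for $f_1^k,f_2^{-l}$ gives \eqref{eq:power} with $r_1=r_2=0$. So assume that $V$ is not a coset. If $(f_1(n_1),f_2(n_2))$ stays in a compact subset of $V$ on a large set, Lemma \ref{lem:compact} gives the same conclusion.

Otherwise, after removing a set of density $0$ from $S$, these points leave every compact set. Shrinking $S$ to a large subset, we may assume that they tend to a single point of the smooth projective model of $V$. In a local coordinate $z$ at that point,
$$
X=z^{e_1}\varphi_1(z),\qquad Y=z^{e_2}\varphi_2(z),\qquad\varphi_j(0)\ne0,\quad e_j\in\Z,
$$
and our points have coordinates $z_n\to0$.

If $e_1=0$, then $f_1$ has finite order by \eqref{eq:point}. By Lemma \ref{lem:sparse}, $f_1(n_1)$ is constant on a large subset of $S$. There $f_2(n_2)$ takes finitely many values, which contradicts $z_n\to0$. Thus $e_1\ne0$, and likewise $e_2\ne0$. Since $V$ is not a coset,
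\begin{equation}\label{eq:branch}
X^{e_2}Y^{-e_1}=C\exp\big(\beta z^k+O(|z|^{k+1})\big)
\end{equation}
for some $C,\beta\ne0$ and $k\ge1$.

In particular, $e_2g_1(n_1)-e_1g_2(n_2)$ converges along $S$. By Lemma \ref{lem:additive}, $|f_j(p)|=p^{\sigma_j}$ outside a sparse set, for $j=1,2$. By Lemma \ref{lem:sparse} we may shrink $S$ so that $|f_j(n_j)|=c_jn_j^{\sigma_j}$ on $S$. Then $|z_n|\sim c_0n^{-\tau}$, where $c_0,\tau>0$ and $\sigma_j=-\tau e_j$. Taking absolute values in \eqref{eq:branch}, we find
\begin{equation}\label{eq:real}
\operatorname{Re}(\beta z_n^k)+O(|z_n|^{k+1})=-\tau e_1e_2\log\frac{cn_1}{an_2}\sim\frac{\tau e_1e_2\Delta}{acn}.
\end{equation}
No constant term appears, because both sides tend to $0$.

Divide \eqref{eq:real} by $|z_n|^k$. The left side is bounded, so $k\tau\le1$, and $\operatorname{Re}(\beta z_n^k/|z_n|^k)$ converges. Hence $z_n/|z_n|$ has finitely many limit points, and we may shrink $S$ so that it converges. Then $\theta_j(n_j)$ converges along $S$, and $\theta_1,\theta_2$ have finite order by \eqref{eq:point}.

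Shrink $S$ once more so that both $\theta_j(n_j)$ are constant. Now $X^{e_2}Y^{-e_1}/C$ has constant argument and tends to $1$, so the exponent in \eqref{eq:branch} is real for large $n\in S$. By \eqref{eq:real}, $|z_n|^k\asymp1/n$. Thus $\tau=1/k$, and $\sigma_j=-e_j/k$ is a non-zero rational number. Since $\theta_1,\theta_2$ have finite order, \eqref{eq:power} holds with $r_1r_2\ne0$. \qed

\section{Proof of the Converse Result}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
(a) Write $f_1=f_2=2^g$. The Tur\'an--Kubilius inequality gives $\sum_{n\le x}(g(n_j)-E(x))^2\ll x(1+E(x))$. So for at least half of the $n\le x$, the integer $g(n_1)-g(n_2)$ is $O(\sqrt{1+E(x)})$. Some value $k$ therefore occurs $\gg x/\sqrt{1+E(x)}$ times, and we take $C=2^k$.

(b) By Lemma \ref{lem:sparse}, there is a large set on which $f_j(n_j)=c_jn_j^{r_j/m}$ for $j=1,2$, with constants $c_j\ne0$. If $r_1=r_2=0$, take $C=c_1/c_2$. If $r_1r_2\ne0$, then $c_1(at+b)^{r_1/m}$ and $c_2(ct+d)^{r_2/m}$ are non-constant algebraic functions of $t>0$. They satisfy an irreducible polynomial relation involving both variables, which serves as $F$.
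\end{proof}

\end{document}
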